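\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newcommand\CC{\mathbb{C}}\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\B{\mathcal{B}}\newcommand\cH{\mathcal{H}}
\newcommand\cA{\mathcal{A}}\newcommand\Fr{\mathcal{F}}
\newcommand\tM{\widetilde{M}}
\newcommand\eps{\varepsilon}
\newcommand\Kind{K_3^{\operatorname{ind}}}
\newcommand\Rep{\operatorname{Rep}}\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tors{\operatorname{Tors}}\newcommand\cs{\operatorname{cs}}
\newcommand\SL{\operatorname{SL}}\newcommand\GL{\operatorname{GL}}
\newcommand\PSL{\operatorname{PSL}}

\begin{document}

\title[Flat bundles up to bending]{Classification of Flat Bundles over Hyperbolic 3-Manifolds up to Bending}
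\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify flat vector bundles over a closed hyperbolic 3-manifold up to bending along surfaces and addition of permutation bundles. Over any field $F$ of characteristic zero, the complete invariants are the rank, the determinant on the torsion of the first homology, and a class in the indecomposable $K_3$ of $F$. Over a number field the last class is determined by the eta-invariants of the Galois conjugates. Hence any deformation joining two such bundles can, stably, be replaced by bendings defined over the same field.

As an application, we show that the corresponding statement for all complex flat bundles is equivalent to the rigidity conjecture for $K_3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed oriented hyperbolic 3-manifold and let $\Gamma=\pi_1(M)$. For a field $F$ we write $\Rep(\Gamma,F^n)$ for the set of representations of $\Gamma$ in $F^n$, which we identify with flat bundles over $M$.

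Braverman and Kappeler \cite{BK} proved that on each connected component $\mathcal C$ of $\Rep(\Gamma,\CC^n)$ the ratio of the refined analytic torsion and the Farber-Turaev torsion is a constant times an explicit determinant. In dimension 3 this constant has absolute value $r_{\mathcal C}=e^{\pi\operatorname{Im}\eta_\alpha}$, where $\eta_\alpha$ is the $\eta$-invariant of the odd signature operator. Its phase is also governed by $\eta_\alpha$, cf.\ \cite{Huang}. So the comparison of the two torsions produces deformation invariants of flat bundles. This raises two questions. Are there any other such invariants? And how are two flat bundles with the same invariants related geometrically? In this paper we answer both questions, stably with respect to the rank.

\subsubsection*{Classification up to bending}
To {\em bend} a flat bundle one cuts it along an immersed closed surface and reglues it by a parallel automorphism, cf.\ Subsection~\ref{SS:bending}. The two bundles are then joined by a rational curve in the space of representations. A {\em permutation representation} is the space of functions on a finite $\Gamma$-set. We call $\alpha$ and $\alpha'$ {\em stably bending equivalent} if, for some permutation representation $\beta$, the sums $\alpha\oplus\beta$ and $\alpha'\oplus\beta$ are joined by finitely many bendings.

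Let $\Kind(F)$ be the quotient of $K_3(F)$ by the subgroup generated by the symbols $\{a,b,c\}$. Evaluating the $K$-theory class of $\alpha$ on the fundamental class of $M$, we obtain an element $\kappa(\alpha)\in\Kind(F)$, cf.\ Subsection~\ref{SS:kappa}. Our main result is the following

\begin{Thm}\label{T:main}
Let $F$ be a field of characteristic zero. For $\alpha,\alpha'\in\Rep(\Gamma,F^n)$ the following conditions are equivalent:
\begin{enumerate}
\item $\alpha$ and $\alpha'$ are stably bending equivalent;
\item for some representation $\beta$, the sums $\alpha\oplus\beta$ and $\alpha'\oplus\beta$ are joined by a chain of rational curves defined over $F$;
\item $\det\alpha=\det\alpha'$ on $\Tors H_1(M,\ZZ)$, and $\kappa(\alpha)=\kappa(\alpha')$.
\end{enumerate}
Moreover, these invariants identify the group of stable bending classes with
\begin{equation}\label{E:group}
 \ZZ\ \oplus\ \Hom\big(\Tors H_1(M,\ZZ),F^\times\big)\ \oplus\ \Kind(F).
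\end{equation}
\end{Thm}

\subsubsection*{Comparison with the $\eta$-invariant}
Let $D_\alpha$ be the spin Dirac operator twisted by a complex representation $\alpha$, and let $\eta(D_\alpha)\in\CC$ be its $\eta$-invariant, normalized as in \cite[\S5]{BK}.

\begin{Thm}\label{T:eta}
Let $F\subset\CC$ be algebraic over $\QQ$. For $\alpha,\alpha'\in\Rep(\Gamma,F^n)$ the following conditions are equivalent:
\begin{enumerate}
\item $\alpha$ and $\alpha'$ are stably bending equivalent over $F$;
\item for some complex representation $\beta$, the sums $\alpha\oplus\beta$ and $\alpha'\oplus\beta$ lie in one connected component of the space of complex representations;
\item the two flat bundles have the same first Chern class, and $\eta(D_{\alpha^\sigma})\equiv\eta(D_{\alpha'^\sigma})$ mod $\ZZ$ for every embedding $\sigma:F\to\CC$.
\end{enumerate}
\end{Thm}

The imaginary part of the condition in (3) says that the numbers $r_{\mathcal C}$ of the conjugates agree. The real part is needed to detect the torsion of $\Kind(F)$.

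For example, let $\rho:\Gamma\to\SL_2(F)$ be a lift of the holonomy of $M$. The Chern-Simons invariant of $\operatorname{Sym}^2\rho$ is four times that of $\rho$, and the same holds for all conjugates. Hence $\operatorname{Sym}^2\rho\oplus F^5$ and $\rho^{\oplus4}$ are stably bending equivalent. If $b_1(M)=0$, both representations are infinitesimally rigid by \cite{Rag}, and they stay rigid when a trivial representation is added. So $\beta$ cannot be omitted or taken trivial.

\subsubsection*{Sketch of the proof of Theorem~\ref{T:main}}
Suppose that a surface has two disjoint lifts to a finite cover of $M$. We can cut along both lifts and reglue crosswise. The direct image of a flat bundle then changes by a bending. We show that, modulo this move, a flat bundle on a finite cover is determined by a bordism class. The geometric input is that spin cobordisms can be reproduced inside finite covers of $M$, once their 2-handles are replaced by surfaces of higher genus (Section~\ref{S:handles}). Using this, we follow a splitting of the group through which the monodromy factors, and argue by the Mayer-Vietoris sequence (Section~\ref{S:bordism}). An induction theorem for finite groups brings the result down from the covers to $M$ (Section~\ref{S:induction}). For the group $\SL(F)$ the bordism group is computed by $K_3(F)$ and $K_2(F)$, and bending kills exactly the symbols.

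\subsubsection*{Application: the rigidity conjecture}
The rigidity conjecture asserts that the map $\Kind(\Qb)\to\Kind(\CC)$ is onto, cf.\ \cite{Dupont,Neumann}. It turns out to be a statement about the representation spaces of a single manifold.

\begin{Thm}\label{T:rigid}
For any closed oriented hyperbolic 3-manifold $M$ the following are equivalent:
\begin{enumerate}
\item the rigidity conjecture holds;
\item for every $n$, any two points of a connected component of $\Rep(\Gamma,\CC^n)$ are stably bending equivalent;
\item for every $n$, any two such points are joined by a chain of rational curves after a common representation is added.
\end{enumerate}
\end{Thm}

We do not prove the conjecture, and we obtain no bound for the rank of $\beta$. Hyperbolicity is essential: Theorem~\ref{T:main} is false for lens spaces, where all representations are rigid.

\subsubsection*{Related works}
Bending goes back to Thurston and to Johnson and Millson \cite{JM}. We are not aware of an earlier classification of flat bundles up to bending. Stable spaces of representations are the subject of deformation $K$-theory. Ramras \cite{Ramras} computed them for surfaces in the unitary case, and Baird and Ramras \cite{BR} showed that in dimension 3 the space of flat connections has infinitely many components. Duncan \cite{Duncan} studied the components for doubles of compression bodies. The relation between flat bundles on 3-manifolds, $K_3(\CC)$ and the $\eta$-invariant is developed by Jones and Westbury \cite{JW}.

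Section~\ref{S:handles} rests on the work of Kahn and Markovic \cite{KM}, Liu and Markovic \cite{LM}, and Agol \cite{Agol}. The idea of replacing 2-handles by nearly geodesic surfaces and then embedding the result in a finite cover is due to Sun \cite{Sun}, see also \cite{LS}. We need a relative version, in which an arbitrary convex core is prescribed. The passage from cutting and pasting to bordism is modelled on \cite{KKNO}.

\section{Bending, Cutting and Pasting}\label{S:bending}

In this section we define bending and the invariant $\kappa$, and we attach a stable bending class to a flat bundle on a part of a finite cover. Throughout, $F$ has characteristic zero and finite covers may be disconnected. We fix a framing of $M$. It induces a spin structure on all covers of $M$ and on all oriented immersed surfaces.

\subsection{Bending}\label{SS:bending}
A {\em surface in $M$} is a closed oriented surface $S$ together with an orientation preserving immersion $j:S\times[-1,1]\to M$. Let $E$ be a flat bundle over $M$ and let $A$ be a parallel endomorphism of $j^*E$ such that
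\begin{equation}\label{E:datum}
 A_xA_y\ =\ 0\qquad\text{whenever } x\ne y \text{ and } j(x)=j(y).
\end{equation}
For $t\in F$ with $1+tA$ invertible we define a flat bundle $E_t$. Its parallel transport along a generic path is that of $E$, with a factor $(1+tA)^{\pm1}$ inserted at each crossing of $S\times\{0\}$. By \eqref{E:datum} the factors of different branches commute, so this transport depends only on the homotopy class of the path. We say that $E_1$ is a {\em bending} of $E$.

A {\em rational curve} joining two representations is a representation over a ring $F[t,1/q]$, with $q(0)q(1)\neq0$, which specializes to them at $t=0$ and $t=1$. The family $E_t$ is such a curve. Conjugate representations are also joined by one.

Let $\B(M)$ be the commutative monoid of isomorphism classes of flat bundles under direct sum, taken modulo bending, with the permutation bundles made invertible. Thus $[\alpha]=[\alpha']$ in $\B(M)$ exactly when $\alpha$ and $\alpha'$ are stably bending equivalent. For a finite cover $p:\tM\to M$, the direct image $p_*$ takes bendings to bendings and permutation bundles to permutation bundles.

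\subsection{The invariant $\kappa$}\label{SS:kappa}
A flat bundle $E$ has a class in the cohomology of $M$ with coefficients in the $K$-theory spectrum of $F$. The framing gives a fundamental class $[M]\in\pi_3^s(M_+)$. Their pairing is an element $\langle E,[M]\rangle\in K_3(F)$, and $\kappa(E)$ is its image in $\Kind(F)$. The direct image of flat bundles realizes the transfer of this cohomology theory \cite[Ch.~4]{Adams}, and the transfer takes $[M]$ to $[\tM]$. Hence
\begin{equation}\label{E:transfer}
 \langle p_*E,[M]\rangle\ =\ \langle E,[\tM]\rangle .
\end{equation}

\begin{Lem}\label{L:invariants}
a. The rank, the restriction of the determinant to $\Tors H_1(M,\ZZ)$, and $\kappa$ are additive, and they agree on representations joined by a rational curve. In particular, they define a homomorphism from $\B(M)$ to the group \eqref{E:group}.

b. Two flat line bundles which agree on $\Tors H_1(M,\ZZ)$ are joined by bendings.
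\end{Lem}
\begin{proof}
a. Roots of unity in $F[t,1/q]$ are constant. A rational curve gives a class in $K_3(F[t,1/q])$. Since $\Kind(F)\to\Kind(F(t))$ is an isomorphism \cite{Levine,MS}, its image in $K_3(F(t))$ is a constant plus a sum of symbols. The specializations at $t=0$ and $t=1$ extend to $K_3(F(t))$ and preserve the subgroup generated by symbols, cf.\ \cite[V.6]{Weibel}.

b. Their ratio is a product of characters $\lambda^u$ with $\lambda\in F^\times$ and $u\in H^1(M,\ZZ)$. Multiplication by $\lambda^u$ is a bending along an embedded surface dual to $u$.
\end{proof}

\subsection{Cross-gluing}
Let $E$ be a flat bundle on a finite cover $p:\tM\to M$. Suppose that a surface $S$ in $M$ has two disjoint embedded lifts to $\tM$, and that the restrictions of $E$ to them are identified. Cutting along the two lifts and regluing crosswise, we get a finite cover $p':\tM'\to M$ with a flat bundle $E'$. We call this operation {\em cross-gluing}.

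\begin{Lem}\label{L:cross}
The bundle $p'_*E'$ is a bending of $p_*E$.
\end{Lem}
\begin{proof}
For $x\in S\times[-1,1]$, let $\sigma_x$ be the involution of the fibre of $p_*E$ which exchanges the summands belonging to the two lifts of $x$. Put $A_x=\sigma_x-1$. Distinct points with the same image in $M$ have four distinct lifts. Hence \eqref{E:datum} holds, and the bending by $1+A$ is $p'_*E'$.
\end{proof}

\subsection{Cycles}\label{SS:cycles}
A {\em block} is a compact oriented 3-manifold $P$ with an orientation preserving immersion in $M$ which lifts to an embedding in a finite cover. Let $X$ be an aspherical CW-complex, and let $V$ be a representation of $\pi_1(X)$ in $\GL(F)=\bigcup_n\GL_n(F)$. If $X$ is disconnected we treat each component separately.

A {\em cycle over $X$} is a block $P$ with a map $f:P\to X$ which is null-homotopic on each component of $\partial P$. Embed $P$ in a finite cover $p:\tM\to M$, and regard $f^*V$ as a bundle of a finite rank $n$. Using a flat trivialization along $\partial P$, extend it by the trivial bundle to a flat bundle $\overline V$ on $\tM$. Set
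\begin{equation}\label{E:Phi}
 \Phi(P,f)\ :=\ [p_*\overline V]-[p_*F^n]\ \in\ \B(M).
\end{equation}

This class is independent of the choices. Increasing $n$ adds the same permutation bundle to both terms. A change of trivialization is a bending along $\partial P$. If $P$ embeds in $\tM_1$ and in $\tM_2$, consider $\overline V$ on $\tM_1$ and the trivial bundle on $\tM_2$. Cross-gluing along $\partial P$ yields the trivial bundle on $\tM_1$ and $\overline V$ on $\tM_2$, so Lemma~\ref{L:cross} shows that the two covers give the same class. It follows that $\Phi$ is additive under disjoint union.

Suppose that two cycles $(P,f)$ and $(Q,g)$ contain the same surface in their interiors, and that $f=g$ on it. Cross-gluing gives a cycle $(P',f')$. Applying Lemma~\ref{L:cross} to both terms of \eqref{E:Phi} we obtain
\begin{equation}\label{E:SK}
 \Phi(P',f')\ =\ \Phi(P,f)+\Phi(Q,g).
\end{equation}

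\section{Attaching Handles inside Finite Covers}\label{S:handles}

In this section we construct the blocks used in the rest of the paper. Let $N$ be a finite disjoint union of convex cocompact covers of $M$ of infinite volume; the cover $\HH^3$ is allowed. A {\em core} of $N$ is a compact submanifold $C$ with smooth strictly convex boundary, which is connected in each component of $N$ and contains the convex core in its interior. The normal rays identify the complement of $C$ with $\partial C\times(0,\infty)$. Every compact subset of $N$ lies in a core.

\begin{Thm}\label{T:handles}
Let $W_1$ be obtained from a core $C$ by attaching a collar and 1-handles, and let $W$ be obtained from $W_1$ by attaching 2-handles. Assume that the spin structure of $C$ and the projection $C\to M$ are extended to a spin structure on $W$ and to a continuous map $j:W\to M$.

Then there is a block $Q$ obtained from $W_1$ by attaching products $T_i\times[-1,1]$ in place of the 2-handles, where each $T_i$ is a connected oriented surface with one boundary circle. Its immersion in $M$ extends the projection of $C$. On $W_1$ it induces the given spin structure and the same homomorphism $H_1(W_1)\to H_1(M)$ as $j$.
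\end{Thm}

Pinching each $T_i$ to a disc we get a map $\pi:(Q,\partial Q)\to(W,\partial W)$ which is the identity on $W_1$. The proof of the theorem occupies the rest of this section.

\subsection{The 1-handles}\label{SS:one}
Let $\overline N$ be $N$ together with its conformal boundary. Choose two small disjoint round half-balls in $\overline N\setminus C$ near prescribed boundary points. Lift them to half-spaces in $\HH^3$ with discs $D_1,D_2$ at infinity. Suppose that $g\in\Gamma$ maps the exterior of $D_1$ into $D_2$. Remove the half-balls over $D_1$ and over the image of its exterior, and glue the two hemispheres by $g$. The result is $\overline N$ with a 1-handle attached. Its interior is complete and locally isometric to $M$, so it is again a convex cocompact cover.

Such an element $g$ exists in every class of $H_1(M,\ZZ)$. Indeed, the commutator subgroup of $\Gamma$ has full limit set. Given $g_0\in\Gamma$, choose $a,b$ in this subgroup so that the attracting point of $a$ lies in $D_2$, the repelling point of $b$ lies in $D_1$, and $g_0$ does not take the attracting point of $b$ to the repelling point of $a$. Then $g=a^kg_0b^k$ works for large $k$.

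Attaching the 1-handles in turn, we obtain a cover $N_1$ and a core $C_1$ of it which is identified with $W_1$ relative to $C$. By the choice of the elements $g$ we arrange that the projection $C_1\to M$ agrees with $j$ on $H_1$. The two spin structures on $W_1$ agree on $C$. Hence they agree everywhere after we compose the identification with full twists along some of the co-core discs.

Let $\Fr M=\Gamma\backslash\PSL_2(\CC)$ be the frame bundle. For a closed curve $c$ on an oriented immersed surface, let $\hat c\in H_1(\Fr M,\ZZ)$ be the class of the loop of tangent frames along $c$ plus the generator of $\pi_1SO(3)$. The spin structure identifies $H_1(\Fr M,\ZZ)$ with $H_1(M,\ZZ)\oplus\ZZ/2$. The attaching curve $c_i\subset\partial C_1$ of a 2-handle is null-homologous in $M$ and its spin structure bounds. Therefore
\begin{equation}\label{E:chat}
 \hat c_i\ =\ 0 .
\end{equation}

\subsection{Straight maps}
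Fix a left invariant metric on $\PSL_2(\CC)$ and write $a_s$ for the frame flow. The frame bundle $\Fr\Sigma$ of an oriented hyperbolic surface is locally modelled on $\PSL_2(\RR)$. We call a continuous map $u:\Fr\Sigma\to\Fr M$ {\em $\delta$-straight} if
\[
 d\big(u(xg),\,u(x)g\big)\ \le\ \delta
\]
for all $g\in\PSL_2(\RR)$ within distance 1 of the identity such that the segment from $x$ to $xg$ stays in $\Fr\Sigma$. Here $\delta$ is always much smaller than the injectivity radius.

If two $\delta$-straight maps are $\delta$-close at a point, then they are $O(\delta)$-close along paths of bounded length starting there. Two $\delta$-straight maps which are $O(\delta)$-close on an overlap of width 3 can be interpolated, along short geodesics, to an $O(\delta)$-straight map.

If $\Sigma$ is compact, the tangent frames of its boundary circles add up in homology to $\pm\chi(\Sigma)$ times the fibre. The number $\chi(\Sigma)$ has the parity of the number of these circles. Hence, computing the classes $\hat c$ by means of $u$, we get
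\begin{equation}\label{E:boundary}
 \sum_{c\subset\partial\Sigma}\hat c\ =\ 0 .
\end{equation}

\subsection{Nearly geodesic surfaces}\label{SS:pants}
An {\em $(R,\eps)$-surface} is a compact oriented surface with a pants decomposition and a map to $M$, whose complex half-lengths and shears satisfy $|\mathbf{hl}-R/2|<\eps$ and $|s-1|<\eps/R$, cf.\ \cite[\S2.1]{KM}. Its {\em model} is the hyperbolic surface with $\mathbf{hl}=R/2$ and $s=1$. We use two results. Both hold for small $\eps$ and for $R$ large in terms of $M$ and $\eps$.

\smallskip
\noindent(A) For a closed connected $(R,\eps)$-surface, the Fuchsian group of the model is conjugated to its image in $\Gamma$ by a map $\varphi:\partial\HH^2\to\partial\HH^3$ which extends to a $(1+O(\eps))$-quasiconformal map of the sphere \cite[Theorems~1.3 and 2.2]{KM}.

\smallskip
\noindent(B) Let $\gamma_1,\dots,\gamma_k$ be oriented closed geodesics with complex lengths within $2\eps$ of $R$, and let $v_i$ be a unit normal vector to $\gamma_i$. Let $\hat\gamma_i\in H_1(\Fr M,\ZZ)$ be the class of a parallel frame along $\gamma_i$, closed by a short path, plus the generator of $\pi_1SO(3)$. If $\sum\hat\gamma_i=0$, then the $\gamma_i$ bound an $(R,\eps)$-surface whose pair of pants along $\gamma_i$ has a foot within $\eps/R$ of $v_i$. This is due to Liu and Markovic \cite{LM}; we use the form given in \cite[Theorem~2.5 and Corollary~2.7]{Sun}.

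\begin{Lem}\label{L:straight}
Given $\delta,D>0$ there is $\eps>0$ such that the following holds for all large $R$. Let $\gamma_i$ be as in {\em (B)}, with $\sum\hat\gamma_i=0$, and let $w_i$ be a frame tangent to $\gamma_i$. Then there are a compact oriented hyperbolic surface $\Sigma$ and a $\delta$-straight map $u:\Fr\Sigma\to\Fr M$ with these properties. The boundary of $\Sigma$ consists of $k$ geodesics of length $R$ which have disjoint embedded collars of width $D$. For a frame $b_i$ tangent to the $i$-th of them, with $\Sigma$ on its right,
\begin{equation}\label{E:along}
 d\big(u(b_ia_s),\,w_ia_s\big)\ \le\ \delta,\qquad 0\le s\le R.
\end{equation}
\end{Lem}
\begin{proof}
By (B) the $\gamma_i$ bound a surface $S$ which lies on their right, with feet prescribed by the $w_i$. Using (B) again, we find a surface $S'$ on their left such that $S\cup S'$ is a closed $(R,\eps)$-surface. By \cite{Scott}, for each $i$ a component of $S\cup S'$ has a finite cover in which $\gamma_i$ has a lift of degree one with an embedded $D$-neighbourhood in the model metric. Cut this cover along the lift. One of the two new boundary circles is adjacent to a copy of a pair of pants of $S'$; glue it to the $i$-th boundary circle of $S$. The resulting $(R,\eps)$-surface has the same boundary and feet as $S$, it has the required collars, and its union with $S'$ is a closed $(R,\eps)$-surface. Let $\Sigma$ be its model, and let $b_i$ be the frame at the prescribed foot.

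Let $\varphi$ be the map given by (A). For $g\in\PSL_2(\RR)$ let $u(g)$ be the M\"obius transformation which agrees with $\varphi\circ g$ at $0,1,\infty$. This defines $u$ on $\Fr\Sigma$. It is $\delta$-straight for small $\eps$, since normalized quasiconformal maps tend to the identity when the dilatation tends to 1.

To prove \eqref{E:along}, place the boundary geodesic and $\gamma_i$ on the axis $(0,\infty)$, with the feet pointing to 1. Then $u(a_s)$ is the map $z\mapsto\varphi(e^s)z$. So we must show that $\varphi(x)/x$ is close to 1 for $1\le x\le e^R$. Starting at the foot, follow a seam to the next cuff. Move along this cuff by the shear to the foot of the next pair of pants, follow its seam, and continue. All shears point in the same direction, which we may take to be positive after replacing $z$ by $1/z$. The $(n+1)$-st cuff then has an endpoint
\[
 z_n\ =\ B_0A_1B_1\cdots A_nB_n(0),\qquad A_k(z)=e^{s_k}z,\quad B_k(z)=\frac{z+t_k}{1+t_kz}.
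\]
Here $|s_k-1|<\eps/R$, and $t_k$ is the hyperbolic tangent of half the complex length of the seam. By the hexagon formula, $t_k=e^{-R/4}(1+O(\eps))$, cf.\ \cite[\S2.4]{KM}.

Fix a large number $b$ and let $n\le R/2-b$. By descending induction on $k$ we have $B_kA_{k+1}\cdots B_n(0)=O(e^{n-k-R/4})$. Hence the product of any set of the denominators which occur is $1+O(e^{-b})$, and
\[
 z_n\ =\ e^{-R/4}\,(1+e+\dots+e^n)\,\big(1+O(\eps+e^{-b})\big).
\]
The same formula holds for the corresponding point $x_n$ of the model, and $z_n=\varphi(x_n)$. Now repeat this at the next two feet, whose positions are $e^{R/2}$ and $e^R$ up to a factor $1+O(\eps)$. We obtain points $x$ with $\varphi(x)/x=1+O(\eps+e^{-b})$, such that every point of $[1,e^R]$ has ratio $O(e^b)$ to one of them. Choose first $b$ and then $\eps$. The estimate extends to the whole interval, because $\varphi$ fixes $0$ and $\infty$ and is nearly conformal.
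\end{proof}

\subsection{Closing up an annulus}
Let $c\subset\partial C_1$ be a smooth simple closed curve with $\hat c=0$. The normal rays starting on $c$ form an annulus $\cA\subset N_1$. We write $c(r)$ for its cross-section at distance $r$ from $C_1$, and $\cA[r,r']$ for the part between two cross-sections.

\begin{Lem}\label{L:cap}
For every $D$ there are $t\ge D$, a compact connected oriented hyperbolic surface $T^0$ bounded by one closed horocycle, and a map $\phi:T^0\to M$, such that:

a. The horocycle has an embedded collar of width $D$, with a 2-bilipschitz identification with $\cA[t,t+D]$ which is isometric on $c(t)$. On this collar $\phi$ is homotopic to the projection of $\cA$, relative to $c(t)$, by a homotopy moving points a distance at most 1.

b. Along any geodesic segment of length at most $D$ in $T^0$, a lift of $\phi$ to $\HH^3$ stays within distance 1 of a unit speed geodesic.
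\end{Lem}
\begin{proof}
Fix $\delta$ small in terms of $D$, and take $\eps$ from Lemma~\ref{L:straight} for collars of width $D+3$. Let $\delta'$ be much smaller than $\delta$ and $\eps$.

As $t\to\infty$, the second fundamental form of the surface at distance $t$ from $C_1$ tends to the identity, and the geodesic curvature of $c(t)$ in it tends to zero. So the frames of $\cA$ along $c(t)$ approach orbits of the horocycle flow, uniformly on bounded arcs. Choose a large $t$ for which the length $m$ of $c(t)$ is an integer congruent to $6$ mod $12$. Put
\[
 \Pi\ =\ \{\,0<\operatorname{Im}z\le1\,\}\,/\,(z\sim z+m).
\]
Send the boundary of $\Pi$ to $c(t)$ by arc length, and send the vertical rays to the rays of $\cA$, with their frames. We get a map $u_0:\Fr\Pi\to\Fr M$. For large $t$ it is $\delta'$-straight down to any prescribed depth.

For a small $\varrho>0$ remove from $\Pi$ the half-discs $|z-k|<\varrho$, $k\in\ZZ/m$. Remove also the half-discs bounded by the geodesics orthogonal to two consecutive circles $|z-k|=\varrho$. There is a closed oriented surface with a one-vertex triangulation having $m/2$ edges. Glue the remaining arcs of the $m$ circles in pairs, as the half-edges at this vertex are paired. We obtain an oriented hyperbolic surface $\Theta$, consisting of a neighbourhood of the horocycle and $m/2$ long bands. The axis of each band is a geodesic of length $L=2\log(1/\varrho)$ joining two integer points of the horocycle. The other boundary components of $\Theta$ are closed geodesics of a common length $R$. Each of them runs along three bands, and $R\to\infty$ as $\varrho\to0$. Let $\Theta^+$ be $\Theta$ with collars of width 3 added along these geodesics.

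The frame flow of $M$ is mixing. Hence, for large $L$, we can choose for each axis an orbit segment of length $L$ whose ends are $\delta'$-close to the values of $u_0$ at the ends of the axis. This segment determines a $0$-straight map near the axis. These maps are $O(\delta')$-close to $u_0$ at bounded depth. Interpolating, we get an $O(\delta')$-straight map $u$ on $\Fr\Theta^+$, equal to $u_0$ near the horocycle.

Along each boundary geodesic of $\Theta$, the map $u$ follows three long orbit segments, with errors $O(\delta')$. By the closing lemma it stays $O(\delta')$-close to the frames $w_ia_s$, $0\le s\le R$, along a closed geodesic $\gamma_i$ of complex length $R+O(\delta')$. By \eqref{E:boundary}, $\sum\hat\gamma_i=\pm\hat c=0$. Let $\Sigma$ be given by Lemma~\ref{L:straight}, with closed components discarded, and put $T^0=\Theta\cup\Sigma$. By \eqref{E:along} we can interpolate on the collars and extend $u$ to an $O(\delta)$-straight map on $\Fr T^0$.

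Choose a field of frames on $T^0$, and let $\phi$ be the base point of its image under $u$. Straightness gives (b). An essential arc from the horocycle to itself passes through a band or contains an essential arc of $\Sigma$. So it is longer than $2D$ when $\varrho$ is small, and the collar in (a) is embedded. On this collar $u$ and $u_0$ are straight and agree near the horocycle. This gives the rest of (a).
\end{proof}

\subsection{Proof of Theorem~\ref{T:handles}}
We may assume that $C_1$ is connected. Let $\cA_i$ be the annuli over the attaching curves $c_i$, and put $Y=C_1\cup\bigcup\cA_i\subset N_1$. The universal cover $\widetilde Y$ is a subset of $\HH^3$.

With its path metric, $\widetilde Y$ is quasi-isometrically embedded. To see this, take two of its points at distance $d$ in $\HH^3$. Slide the higher one down its ray, by at most $d$, until both are at the same distance $s$ from $\widetilde C_1$. If $s\le4d+O(1)$, descend to $\widetilde C_1$ and join the points there. Otherwise their projections to $\widetilde C_1$ are at distance $O(e^{4d-s})$, which is small. The projections then lie on a short arc of a lift of some $c_i$, and the parallel arc at height $s-4d$ has bounded length. In both cases the points are joined in $\widetilde Y$ by a path of length $O(d+1)$.

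By \eqref{E:chat} we may apply Lemma~\ref{L:cap} to each $c_i$, with the same large $D$. Set
\[
 Z\ =\ C_1\ \cup\ \bigcup\nolimits_i\,\big(\cA_i[0,t_i]\cup T_i^0\big),
\]
with the path metric and the obvious map to $M$. Consider a geodesic segment of length at most $D/10$ in $\widetilde Z$. It either lies inside a lift of some $T^0_i$, or it lies in a part of $\widetilde Z$ which Lemma~\ref{L:cap}.a compares with $\widetilde Y$. In both cases its image in $\HH^3$ is a quasi-geodesic with constants independent of $D$. For large $D$ the local-to-global principle \cite[Ch.~3]{CDP} shows that geodesics of $\widetilde Z$ map to quasi-geodesics, again with constants independent of $D$. Hence two points of $\widetilde Z$ with the same image are at distance at most some $D_0$, and we may assume $D>D_0+1$.

Let $N_Z$ be the cover of $M$ corresponding to the image of $\pi_1(Z)$. Two points of $Z$ with the same image in $N_Z$ are joined by a path of length at most $D_0$ whose image lifts to a loop in $\HH^3$. If this path meets $C_1\cup\bigcup\cA_i[0,1]$, then it lies in $Y$, and the two points coincide. It follows that $C_1\cup\bigcup\cA_i[0,1]$ embeds in $N_Z$ and is missed by the rest of $Z$. It also follows that the surfaces $\cA_i[0,t_i]\cup T_i^0$ have pairwise disjoint images.

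Take disjoint compact neighbourhoods of these images in $N_Z\setminus\operatorname{int}C_1$. The curve $c_i$ is null-homologous in the $i$-th neighbourhood, so it bounds an embedded connected oriented surface $T_i$ there. Put $Q=C_1\cup\bigcup T_i\times[-1,1]\subset N_Z$. Finitely generated subgroups of $\Gamma$ are separable \cite{Agol}. Hence the compact set $Q$ embeds in a finite cover of $M$, cf.\ \cite{Scott}. \hfill$\square$

\section{Comparison between Bending and Bordism}\label{S:bordism}

In this section we show that $\Phi(P,f)$ depends only on a bordism class of the cycle. First we introduce the relevant homology theory.

\subsection{The homology theory $\cH$}
Put $\Omega_k(X)=\Omega_k^{\rm spin}(M\times X)$. This theory is represented by the spectrum $M_+\wedge M\mathrm{Spin}$. Let $\cH$ be the theory represented by the Postnikov truncation of this spectrum in degrees $\le1$. Its only non-zero coefficient groups are
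\[
 \cH_0(\mathrm{pt})=\ZZ,\qquad \cH_1(\mathrm{pt})=H_1(M,\ZZ)\oplus\ZZ/2 .
\]
We use two properties.

\smallskip
\noindent(H1) If $X'$ has the homotopy type of a graph, then $\cH_3(X')=0$. Hence $\cH_3(X)\to\cH_3(X,X')$ is injective for any $X\supset X'$.

\smallskip
\noindent(H2) Let $X$ be connected. The map $\Omega_3(X)\to\cH_3(X)$ is onto, and its kernel comes from the 1-skeleton of $X$. The kernel of $\Omega_2(X)\to\cH_2(X)$ comes from a point.

\smallskip
\noindent The second property follows from the long exact sequence of the truncation. Indeed, the fibre is 1-connected, so its homology in degree 2 is $\Omega_2(\mathrm{pt})$ and its homology in degree 3 comes from the 1-skeleton.

Given a cycle $(P,f)$, extend $f$ to a finite cover containing $P$ by null-homotopies and constant maps. The resulting class $h(P,f)\in\cH_3(X)$ does not depend on the choices, by (H1) applied to the 1-skeleton.

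A cycle is {\em admissible} if each of its components contains an embedded closed quasi-Fuchsian surface on which $f$ is null-homotopic. A finite cover is {\em good} if each of its components contains an embedded closed quasi-Fuchsian surface. Recall that a closed two-sided incompressible surface in a finite cover is either quasi-Fuchsian or a virtual fibre \cite{Bonahon}. A virtual fibre cannot be disjoint from a quasi-Fuchsian surface, since a closed surface subgroup of a fibre group has finite index in it.

\begin{Thm}\label{T:Psi}
For every $X$ and $V$ as in Subsection~\ref{SS:cycles} there is a homomorphism $\Psi_X$ from $\cH_3(X)$ to the group of invertible elements of $\B(M)$ such that
\begin{equation}\label{E:Psi}
 \Phi(P,f)\ =\ \Psi_X\big(h(P,f)\big)
\end{equation}
for all admissible cycles, and for all cycles in which $P$ is a good cover.
\end{Thm}

The proof uses two consequences of Theorem~\ref{T:handles}. In both of them $X$ is connected. We fix one closed quasi-Fuchsian surface in $M$, which exists by \cite{KM}, and a core $C_0$ of the corresponding cover.

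\begin{Lem}\label{L:onto}
Every element of $\cH_3(X)$ is the class of an admissible cycle.
\end{Lem}
\begin{proof}
By (H2) the element is represented by a closed connected spin manifold $W_0$ mapping to $M\times X$. Choose a handle decomposition of $W_0$ with one 0-handle and one 3-handle, and let $H$ be the union of the handles of index $\le1$. Remove the 3-handle, and join $C_0$ to what is left by a 1-handle. Apply Theorem~\ref{T:handles} to the resulting manifold $W$, with $C$ the union of $C_0$ and the 0-handle, regarded as a ball in $\HH^3$.

Let $\tM$ be a finite cover containing the block $Q$. The map $\pi$ gives a map $\tM\to W_0$ which is the identity over $H$ and sends $C_0$ and $\tM\setminus Q$ into the 3-handle. Composing with $W_0\to X$, we get an admissible cycle.

It suffices to show that $\tM$ and $W_0$ have the same class in $\cH_3(W_0)$. By (H1) we may compare them in $\cH_3(W_0,W_0\setminus\operatorname{int}H)=\cH_3(H,\partial H)$. There both are represented by $H$, with the same spin structure, and with two maps to $M$ which agree on $H_1$. Since $H$ has the homotopy type of a graph, these maps are stably homotopic. So the two classes coincide.
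\end{proof}

\begin{Lem}\label{L:two}
Let $S$ be a closed oriented surface with quasi-Fuchsian components, embedded in a finite cover. Let $g:S\to X$ be a map whose class in $\cH_2(X)$ vanishes. Then $g$ extends to a cycle $(Q,g)$, where $Q=Q_-\cup_SQ_+$. Each of $Q_\pm$ is connected and contains an embedded closed quasi-Fuchsian surface on which $g$ is null-homotopic.
\end{Lem}
\begin{proof}
Lift each component of $S$ to its quasi-Fuchsian cover, and choose a core containing it. The surface $S$ divides the union of these cores into two products. By (H2), $S$ is spin bordant over $M\times X$ to a surface with a constant map to $X$. We can take the bordism connected, with non-empty outgoing boundary. It then has handles of index 1 and 2 only. Join a copy of $C_0$, with the constant map to $X$, to the outgoing boundary. Attach this bordism on one side of the cores and its opposite on the other side. Apply Theorem~\ref{T:handles} and compose with $\pi$.
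\end{proof}

\subsection{Cutting along a surface}\label{SS:cut}
Let $(\tM,f)$ be a cycle without boundary. Let $S\subset\tM$ and $g=f|_S$ satisfy the assumptions of Lemma~\ref{L:two}. Cross-gluing $\tM$ and $Q$ along $S$ gives a cycle $P'$. It is $\tM$ cut along $S$, with $Q_+$ and $Q_-$ attached to the two sides. Omitting the maps from the notation, we have
\begin{equation}\label{E:cut}
 \Phi(P')=\Phi(\tM)+\Phi(Q),\qquad h(P')=h(\tM)+h(Q).
\end{equation}
The first equality is \eqref{E:SK}. For the second, note that the two sides differ only in the product of $S$ with two intervals. So their spin bordism classes differ by the product of $S$ with a closed spin 1-manifold. This product vanishes in $\cH_3(X)$, because $S$ is bordant to a surface mapping to a point.

The cycle $Q$ is admissible, and so is every component of $P'$ which is not a component of $\tM$ disjoint from $S$.

\subsection{Reduction of Theorem~\ref{T:Psi}}\label{SS:reduction}
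It is enough to prove the following statement.

\smallskip
\noindent$(*)$ {\em If $(\tM,f)$ is an admissible cycle without boundary and $h(\tM,f)=0$, then $\Phi(\tM,f)=0$.}

\smallskip
\noindent Indeed, an admissible cycle can be replaced by one without boundary, by embedding each component in its own connected cover. For any admissible cycle, Lemma~\ref{L:onto} provides another one with the opposite class. By $(*)$ their values of $\Phi$ are inverse to each other. Hence $\Phi$ is invertible on admissible cycles and depends only on $h$. This defines $\Psi_X$.

If $\tM$ is a good cover, choose a quasi-Fuchsian surface in each component, and let $S$ be the boundary of a product neighbourhood of these surfaces. Then $S$ is null-bordant over $M\times X$, and both $P'$ and $Q$ in \eqref{E:cut} are admissible. So \eqref{E:Psi} holds for $\tM$.

By Lemma~\ref{L:onto}, the homomorphisms $\Psi_X$ are natural in $(X,V)$ whenever they exist. Also, $\Psi_X$ vanishes on classes which come from an aspherical space on which $V$ is trivial.

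\subsection{Groups with a hierarchy}\label{SS:hierarchy}
Call a group {\em hierarchical} if it lies in the smallest class which contains the trivial group and is closed under amalgamated products and HNN extensions over arbitrary subgroups. Free groups and fundamental groups of Haken manifolds are hierarchical. We prove $(*)$ when $\pi_1(X)$ is hierarchical. It is obvious for the trivial group.

For the inductive step write $X=X_1\cup X_0\times[-1,1]$. Here $X_0$ is connected and aspherical, the attaching maps $i_\pm:X_0\to X_1$ are $\pi_1$-injective, and $X_1$ has one or two components for which $(*)$ is known. We have the Mayer-Vietoris sequence
\begin{equation}\label{E:MV}
 \cH_3(X_0)\xrightarrow{\ i_{+*}-i_{-*}\ }\cH_3(X_1)\longrightarrow\cH_3(X)\xrightarrow{\ \partial\ }\cH_2(X_0).
\end{equation}

Let $(\tM,f)$ be as in $(*)$. Deform $f$ so that it maps the quasi-Fuchsian surfaces from the definition of admissibility to points of $X_1$. By a further homotopy, supported away from these surfaces, we make $S=f^{-1}(X_0\times\{0\})$ an incompressible surface without spherical components, cf.\ \cite[Lemma~6.5]{Hempel}. Each component of $S$ is disjoint from a quasi-Fuchsian surface in the same component of $\tM$. Hence it is quasi-Fuchsian.

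The class of $S$ in $\cH_2(X_0)$ is $\partial h(\tM,f)=0$. Let $Q$ be the cycle over $X_0$ given by Lemma~\ref{L:two}, or the empty cycle if $S$ is empty. Form $P'$ as in Subsection~\ref{SS:cut}. It is admissible, and its map can be pushed into $X_1$, the halves $Q_\mp$ being mapped through $i_\pm$. By \eqref{E:cut} and \eqref{E:MV},
\[
 h(P')\ =\ i_{+*}h(Q)+(i_{+*}-i_{-*})z\quad\text{in }\cH_3(X_1),
\]
for some $z\in\cH_3(X_0)$. Represent $z$ by an admissible cycle over $X_0$. Since $i_+^*V\simeq i_-^*V$, we see that $\Psi_{X_1}(i_{+*}z)=\Psi_{X_1}(i_{-*}z)$. Therefore $\Phi(P')=\Phi(Q)$, and this element is invertible. Now \eqref{E:cut} gives $\Phi(\tM)=0$.

\subsection{The general case}
Let $X$ be connected and arbitrary, and let $(\tM,f)$ be as in $(*)$. By (H2), $\tM$ is spin bordant over $M\times X$ to a manifold whose map to $X$ factors through a graph. Take the bordism connected, with handles of index 1, 2 and 3. Let $L$ and $L'$ be its levels just before and just after the 2-handles. All spaces below map to $X$, and we give them the induced representations.

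The manifold $L$ is a connected sum of the components of $\tM$, which are Haken, and of copies of $S^1\times S^2$. So $G=\pi_1(L)$ is hierarchical. The trace of the 1-handles is a bordism over $M\times BG$, whence
\[
 \Phi(\tM,f)\ =\ \Psi_{BG}([L]).
\]
The map $L'\to X$ factors through a graph $X'$.

Write $L=E\cup U$ and $L'=E\cup U'$, where $U$ and $U'$ are the unions of the solid tori of the surgery. By \cite{Myers} there is a null-homotopic knot in $E$ whose exterior is irreducible and has incompressible boundary. Adding its neighbourhood to both $U$ and $U'$, we may assume that $E$ itself has these properties. The representation $V$ is trivial on $U\cup U'$.

Replace each solid torus by the exterior of a trefoil knot. This exterior maps onto the solid torus by a homology equivalence which is a homeomorphism on the boundary. We get manifolds $J\to U$ and $J'\to U'$. The spin structures extend over them, and we pull back the maps to $M\times X$. Put
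\[
 L_1=E\cup J,\qquad L_1'=E\cup J',\qquad Y=E\cup J\cup J'.
\]
These spaces are aspherical and have hierarchical fundamental groups.

By (H1), the map $L_1\to L$ takes $[L_1]$ to $[L]\in\cH_3(L)$. The classes $[L_1]$ and $[L_1']$ agree in $\cH_3(Y,J\cup J')$. So their difference comes from $J\cup J'$, where $V$ is trivial. By naturality,
\[
 \Psi_{BG}([L])=\Psi_{L_1}([L_1])=\Psi_Y([L_1])=\Psi_Y([L_1'])=\Psi_{L_1'}([L_1'])=\Psi_{X'}([L_1']).
\]
The last term vanishes by (H1). This proves $(*)$ and Theorem~\ref{T:Psi}. \hfill$\square$

\section{Induction from Good Covers}\label{S:induction}

The manifold $M$ need not contain an embedded incompressible surface. In this section we show that good covers nevertheless suffice, and that no denominators are needed.

\begin{Prop}\label{P:induction}
There are good connected covers $p_i:M_i\to M$ and integers $a_i$ such that $\sum a_i\,p_{i*}\QQ=\QQ$ in the Grothendieck group of rational representations of a finite quotient of $\Gamma$.
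\end{Prop}

A finite group is {\em hyperelementary} if it has a normal cyclic subgroup whose index is a prime power. By Solomon's theorem \cite[Theorem~8.10]{Isaacs}, the trivial character of a finite group $G$ is an integer combination of the permutation characters of $G/H$ with $H$ hyperelementary.

A cover with $b_1\ge2$ is good. Indeed, it has a non-fibred integral class \cite{Thurston}, and a norm-minimizing surface in this class has a non-separating component which is not a fibre. Thus the proposition is a consequence of the following

\begin{Lem}
There is a finite quotient $G$ of $\Gamma$ such that the preimage $\Gamma_H$ of every hyperelementary subgroup $H\subset G$ has $b_1(\Gamma_H)\ge2$.
\end{Lem}
\begin{proof}
By \cite{Agol}, a subgroup of some finite index $d$ in $\Gamma$ maps onto the free group of rank 2. Hence for every $m$ there is a subgroup $\Gamma_1$ of index $dm$ which maps onto a free group of rank $m+1$. Take $m$ with $m+1\ge\log_2(dm)+3$. Let $\Gamma_0\subset\Gamma_1$ be normal and of finite index in $\Gamma$. Let $U\subset H^1(\Gamma_0,\QQ)$ be the subspace pulled back from the free group, and let $\Delta\supset\Gamma_1$ be its pointwise stabilizer in $\Gamma$.

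If some $g\notin\Delta$ fixes a hyperplane of $U$ pointwise, replace $U$ by this hyperplane. The index of $\Delta$ is then at least halved. Repeating this, we arrive at $\dim U\ge3$, with each $g\notin\Delta$ fixing a subspace of codimension at least 2 in $U$. Note that $U\subset H^1(\Delta,\QQ)$. Put
\[
 \Lambda=U\cap H^1(\Delta,\ZZ),\qquad T=\Lambda\otimes\CC^\times\ \subset\ \Hom(\Delta,\CC^\times).
\]

We claim that $\dim H^1(\Delta,\chi)\ge2$ for all $\chi\in T$. The restriction of $\chi$ to $\Gamma_1$ factors through the free group. On a free group every $v\in U$ deforms to a $\chi$-twisted cocycle with the same values on the generators. Pull it back to $\Gamma_1$ and apply the transfer. We get a cocycle on $\Delta$ which depends polynomially on $\chi$ and equals $[\Delta:\Gamma_1]\,v$ at $\chi=1$. So the space of cocycles has dimension at least 3 for generic $\chi\in T$, and hence for all $\chi\in T$. The claim follows.

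Choose two primes $\ell_1,\ell_2>[\Gamma:\Gamma_0]$ such that, for each $g\notin\Delta$, the map $u\mapsto gu-u$ from $\Lambda$ to $H^1(\Gamma_0,\ZZ)$ has rank at least 2 modulo both primes. Let $G$ be a finite quotient of $\Gamma$ whose kernel lies in $\Gamma_0$ and in the kernel of every $\chi\in T$ of order $\ell_1$ or $\ell_2$.

Let $H\subset G$ be hyperelementary. For one of the two primes, say $\ell$, the Sylow $\ell$-subgroups of $H$ are cyclic. Therefore the characters in the $\ell$-torsion subgroup $T[\ell]\simeq\Lambda/\ell\Lambda$ which are trivial on $\Gamma_H\cap\Delta$ form a subspace of codimension at most 1. The characters whose restriction to $\Gamma_0$ is fixed by some $g\notin\Delta$ lie in fewer than $\ell$ subspaces of codimension at least 2. Hence there is a character $\chi\in T[\ell]$, trivial on $\Gamma_H\cap\Delta$, whose restriction to $\Gamma_0$ has stabilizer exactly $\Delta$.

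By Mackey's criterion $\operatorname{Ind}_\Delta^\Gamma\chi$ is irreducible. It has a non-zero $\Gamma_H$-fixed vector, so it is a summand of $\CC[\Gamma/\Gamma_H]$. By Shapiro's lemma, $b_1(\Gamma_H)\ge\dim H^1(\Delta,\chi)\ge2$.
\end{proof}

\section{The Classification and the Eta-Invariant}\label{S:proofs}

In this section we apply Theorem~\ref{T:Psi} to $X=B\SL(F)$ with its tautological representation, and we deduce the three theorems of the introduction. We write $\Psi$ for $\Psi_X$.

\subsection{The group $\cH_3(B\SL(F))$}
The plus construction $X^+$ has the same $\cH$-homology as $X$. It is a simply connected infinite loop space with $\pi_2=K_2(F)$ and $\pi_3=K_3(F)$. The stabilization map $\pi_3(X^+)\to\pi_3^s(X^+)$ is onto by the Freudenthal theorem, and the infinite loop structure gives a left inverse. So it is an isomorphism.

In degrees $\le1$ the spectrum $M\mathrm{Spin}$ agrees with the sphere spectrum. Splitting off a base point of $M$, we therefore obtain
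\begin{equation}\label{E:H3}
 \cH_3(X)\ \simeq\ K_3(F)\ \oplus\ \big(K_2(F)\otimes H_1(M,\ZZ)\big).
\end{equation}
Let $\mu$ be the projection on $K_3(F)$. On a closed framed manifold carrying an $\SL_n(F)$-bundle $E$, it is the pairing of $E-F^n$ with the fundamental class. By \eqref{E:transfer},
\begin{equation}\label{E:kappaPsi}
 \kappa\big(\Psi(z)\big)\ =\ \mu(z)\quad\text{in }\Kind(F),\qquad z\in\cH_3(X).
\end{equation}

\begin{Lem}\label{L:kernel}
If $\mu(z)$ is a sum of symbols, then $\Psi(z)=0$.
\end{Lem}
\begin{proof}
Call a class {\em toral} if it comes from a torus with a diagonal representation in $\SL(F)$. By Lemma~\ref{L:onto} a toral class is represented by a cycle whose bundle $\overline V$ is a sum of line bundles which are trivial on $\Tors H_1$. By Lemma~\ref{L:invariants}.b, applied on the cover, $\Psi$ vanishes on toral classes.

Let $L_a,L_b,L_c$ be the flat line bundles on the three factors of a 3-torus, with monodromies $a,b,c$. The pairing of $(L_a-1)(L_b-1)(L_c-1)$ with the fundamental class is $\pm\{a,b,c\}$. This virtual bundle is a difference of two sums of line bundles with equal ranks and determinants. Adding the inverse of the determinant to both, we see that every symbol is $\mu$ of a difference of toral classes. So we may assume $\mu(z)=0$.

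Then $z$ lies in the second summand of \eqref{E:H3}, which is $H_2(X,\ZZ)\otimes H_1(M,\ZZ)$. By Matsumoto's theorem $H_2(X,\ZZ)=K_2(F)$ is generated by 2-tori with diagonal representations. Hence $z$ is a sum of toral classes.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $E$ be a flat bundle on $M$ of rank $n$ with trivial determinant. Tensoring the identity of Proposition~\ref{P:induction} with $E$, we get an isomorphism
\[
 E\ \oplus\bigoplus_{a_i<0}(p_{i*}p_i^*E)^{\oplus|a_i|}\ \simeq\ \bigoplus_{a_i>0}(p_{i*}p_i^*E)^{\oplus a_i},
\]
and the same holds for $F^n$. By Theorem~\ref{T:Psi}, each class $[p_{i*}p_i^*E]-[p_{i*}F^n]$ lies in the group $\operatorname{Im}\Psi$. Hence
\begin{equation}\label{E:image}
 [E]-[F^n]\ \in\ \operatorname{Im}\Psi .
\end{equation}
In particular, $[E]$ is invertible. Any flat bundle $E$ is a summand of $E\oplus(\det E)^{-1}$, so $\B(M)$ is a group.

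Let $\B_0\subset\B(M)$ be the subgroup on which the rank and the determinant on $\Tors H_1(M,\ZZ)$ are trivial. These two invariants take all possible values, by considering line bundles. The image of $\Psi$ lies in $\B_0$, because for a bundle $\overline V$ with trivial determinant $\det p_*\overline V=\det p_*F^n$. Conversely, if $[E]-[E']\in\B_0$, then Lemma~\ref{L:invariants}.b gives
\[
 [E]-[E']\ =\ [E\oplus(\det E)^{-1}]-[E'\oplus(\det E')^{-1}].
\]
By \eqref{E:image} this element lies in $\operatorname{Im}\Psi$. Thus $\B_0=\operatorname{Im}\Psi$.

By \eqref{E:kappaPsi}, the map $\kappa:\B_0\to\Kind(F)$ is onto, and by Lemma~\ref{L:kernel} it is injective. Hence $\B(M)$ is isomorphic to \eqref{E:group}. This also proves that (3) implies (1). A bending is a rational curve, so (1) implies (2). Finally, (2) implies (3) by Lemma~\ref{L:invariants}.a. \hfill$\square$

\subsection{The Chern-Simons invariant}\label{SS:cs}
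Two complex flat bundles have the same first Chern class exactly when their determinants agree on $\Tors H_1(M,\ZZ)$. If they also have the same rank, they are isomorphic as smooth bundles. Let $\cs(\alpha,\alpha')\in\CC/\ZZ$ be the integral over $M$ of the transgression form of $\operatorname{ch}_2$ between the two connections. It does not depend on the isomorphism, since $\operatorname{ch}_2$ is integral on the spin manifold $M\times S^1$. It is additive and constant in continuous families of flat connections. So it defines a homomorphism on the group $\B_0$ for $F=\CC$.

The variation formula for the $\eta$-invariant \cite{APS,Gilkey} gives, with signs depending only on conventions,
\begin{equation}\label{E:etacs}
 \eta(D_\alpha)-\eta(D_{\alpha'})\equiv\pm\cs(\alpha,\alpha'),\qquad
 \eta_\alpha-\eta_{\alpha'}\equiv\pm2\cs(\alpha,\alpha')\qquad\text{mod }\ZZ .
\end{equation}
The second formula expresses the ratio of two of the numbers $r_{\mathcal C}$ through $\operatorname{Im}\cs$.

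The value of $\cs$ on $\Phi(P,f)$ is the Chern-Simons invariant of the $\SL_n(\CC)$-bundle $\overline V$ on the cover. Since $\B_0=\operatorname{Im}\Psi$, it follows from \eqref{E:kappaPsi} that
\begin{equation}\label{E:cskappa}
 \cs(\alpha,\alpha')\ =\ e\big(\kappa(\alpha)-\kappa(\alpha')\big),
\end{equation}
where $e:\Kind(\CC)\to\CC/\ZZ$ is the Cheeger-Chern-Simons homomorphism.

We recall one more fact.

\smallskip
\noindent(C) If $F$ is algebraic over $\QQ$, the homomorphisms $e\circ\sigma_*$, for all embeddings $\sigma:F\to\CC$, are jointly injective on $\Kind(F)$.

\smallskip
\noindent Indeed, $\Kind(F)$ injects into $\Kind(\Qb)$ by \cite{Levine,MS}. The imaginary part of $e$ is a non-zero multiple of the Borel regulator, so an element of the common kernel has finite order \cite{Borel}. The torsion subgroup of $\Kind(\Qb)$ is $\QQ/\ZZ$, and $e$ is injective on it, cf.\ \cite{Suslin} and \cite[Ch.~10]{Dupont}.

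\subsection{Proof of Theorem~\ref{T:eta}}
The complex points of a rational curve form a connected set, so (1) implies (2).

Assume (2). The space of representations is defined over $\QQ$, and its connected components are the same in the classical and in the Zariski topology. Hence the automorphisms of $\CC$ permute them. Every embedding $\sigma:F\to\CC$ extends to such an automorphism. Therefore $\cs(\alpha^\sigma,\alpha'^\sigma)=0$, and (3) follows from \eqref{E:etacs}.

Assume (3). By \eqref{E:etacs}, \eqref{E:cskappa} and (C) we have $\kappa(\alpha)=\kappa(\alpha')$ in $\Kind(F)$. Now (1) follows from Theorem~\ref{T:main}. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:rigid}}
Conditions (2) and (3) are equivalent by Theorem~\ref{T:main}.

Assume (1), and let $\alpha,\alpha'$ lie in one connected component. Their determinants agree on $\Tors H_1(M,\ZZ)$, and $\kappa(\alpha)-\kappa(\alpha')$ is the image of some $\xi\in\Kind(\Qb)$. As in the preceding proof, $e(\sigma_*\xi)=\cs(\alpha^\sigma,\alpha'^\sigma)=0$ for every automorphism $\sigma$ of $\CC$. By (C), $\xi=0$. So $\alpha$ and $\alpha'$ are stably bending equivalent.

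Assume (2). Every connected component of $\Rep(\Gamma,\CC^n)$ contains a point defined over $\Qb$. Hence every class $\kappa(\alpha)$ comes from $\Kind(\Qb)$. By Theorem~\ref{T:main} these classes generate $\Kind(\CC)$, which proves (1). \hfill$\square$

\end{document}
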